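\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Integrals of motion up to third order for systems of identical particles, and a purely quantum quartic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Translationally invariant systems of $N$ identical particles on a line, with an arbitrary many-body potential, are considered. All permutation-invariant integrals of order at most three are found, with no restriction on how their leading coefficients depend on the positions. It is shown that Weyl ordering maps the classical integrals bijectively onto the quantum ones. Order three is the limit of this correspondence: for every $N\ge4$ there is a potential with a quartic quantum integral which has no classical counterpart.
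\end{abstract}

\section{Introduction}

Braden \cite{Br} proved that a system of identical particles with a translationally invariant cubic integral $\sum\pi_i^3+\dots$ must be the Calogero--Moser model. Brihaye, Gonera, Kosi\'nski, Ma\'slanka and Giller classified the systems with a quadratic integral \cite{B1}. They then found an ordering which turns these integrals into quantum ones \cite{B2}.

These results do not cover cubic integrals whose leading coefficients depend on the positions. The rational Calogero model has such integrals \cite{Wo,GK,HKL}, but we know of no earlier work deciding whether other potentials do. Nor does \cite{B2} address how far the classical and quantum problems agree beyond order two.

In this paper we answer both questions. Theorem 1 lists all classical integrals of order at most three, and Theorem 2 shows that the quantum list is the same. Theorem 3 shows that the agreement fails at order four. We do not attempt to classify the quartic integrals.

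\section{The classical case.}

Let $N\ge3$ and assume that\\
(i) $H=\frac12\sum_i\pi_i^2+V(x_1,\dots,x_N)$;\\
(ii) $\{H,P\}=0$, where $P=\sum_i\pi_i$;\\
(iii) $V$ and the integrals are invariant under the permutation group $S_N$;\\
(iv) the integrals are polynomial in momenta, and $V$ and their coefficients are meromorphic on a convex, $S_N$- and translation-invariant open subset of $\mathbb C^N$, such as a tube around $\mathbb R^N$.

The integrals need not commute with $P$. Their invariance under $S_N$ is assumed in \cite{Br} and is used in the derivation in \cite{B1}. It cannot be dropped: for $N=4$ and any even $u$ the potential $u(x_1+x_2-x_3-x_4)+u(x_1-x_2+x_3-x_4)+u(x_1-x_2-x_3+x_4)$ is separable.

Put $Q=\sum x_i$, $q_i=x_i-Q/N$ and $p_i=\pi_i-P/N$. The vectors $q,p$ lie in $E=\{v\in\mathbb C^N:\sum v_i=0\}$. We write
\begin{gather*}
s_{ab}=\sum_iq_i^ap_i^b,\qquad s_2=s_{20},\qquad s_3=s_{30},\qquad h=\tfrac12s_{02}+V,\\
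M^2=s_{20}s_{02}-s_{11}^2,\qquad C=s_{20}s_{03}-2s_{11}s_{12}+s_{02}s_{21},\\
D=p\cdot\partial_q,\qquad \cL=q\cdot\partial_p,\qquad \cD=D-\nabla V\cdot\partial_p .
\end{gather*}
Then $H=P^2/2N+h$, and the time derivative is $P\partial_Q+\cD$. One has $C=\sum_{i,j}(q_ip_j-q_jp_i)^2p_i$, which vanishes for $N=3$.

Give $p$ weight $1$ and $q$ weight $-1$. For a function $A(q,p)$ of weight $w$ and $0\le j,l\le w$ define
\[
A_{(j)}=\frac{(w-j)!}{w!}\,\cL^jA,\qquad
A^{[l]}=\sum_{j=0}^l(-1)^j\binom lj Q^{l-j}P^jA_{(j)} .
\]
Below $\tilde V$ denotes a function homogeneous of degree $-2$. The Weierstrass function $\wp$ includes its trigonometric, hyperbolic and rational degenerations, and $V$ is taken up to an additive constant.

\begin{theorem}
The integrals of order at most three are spanned by $1$, $P$, $P^2$, $P^3$, $h$, $Ph$ together with the entries of each line below whose condition $V$ satisfies.
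\begin{enumerate}
\item[(a)] $V=\tilde V+U(s_2)$:\quad $I=M^2+2s_2\tilde V$ and $PI$.
\item[(b)] $V=\tilde V$:\quad $h^{[1]}$, $h^{[2]}$, $Ph^{[1]}$, $Ph^{[2]}$.
\item[(c)] $V=\sum_{i<j}v(q_i-q_j)$, $v=g\wp$:\quad $J=s_{03}+3\sum_{i\ne j}v(q_i-q_j)p_i$.
\item[(d)] $V=g\sum_{i<j}(q_i-q_j)^{-2}$:\quad $J^{[1]}$, $J^{[2]}$, $J^{[3]}$, $\mathcal C$, $\mathcal C^{[1]}$, where
\[
\mathcal C=s_2J-2s_{11}J_{(1)}+2hJ_{(2)} .
\]
\end{enumerate}
\end{theorem}

Lines (a) and (b) reproduce \cite{B1}; in the notation of \cite{B2}, $I_4=NI$, $I_1=-2h^{[1]}$ and $I_3=-2h^{[2]}$. The integrals in (c) and (d) are known as well. The new assertion is that the list is complete.

We use Braden's theorem \cite{Br} in the following form: \emph{under (i)--(iii), if an integral $\sum\pi_i^3+\sum\beta_i(x)\pi_i$ commutes with $P$, then $V$ is as in (c).} The main new ingredient is a local statement, proved in Section 4.

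\begin{proposition}
Let $N\ge4$ and $a\in\mathbb C$. A function $V$, holomorphic near a point of $E$, satisfies
\begin{equation}\label{lin}
\nabla V\cdot\partial_p\,(C+as_{03})=DB
\end{equation}
for some $B$ linear in $p$ if and only if $V$ belongs to the space $\cS$ spanned by $1$ and the functions $(q_i-q_j)^{-2}$.
\end{proposition}

\begin{proof}[Proof of Theorem 1]
\emph{Existence.} The function $I$ is the radial separation constant of \cite{B1}, and $J+6Ph/N+P^3/N^2$ is the cubic Calogero--Moser integral. The others come from the $sl(2,\mathbb R)$ construction of \cite{GK,HKL}. If $V=\tilde V$, then $\cD$ raises the weight by two and $[\cD,\cL]$ multiplies a function by its weight. Hence $\cD A=0$ implies $\cD A_{(j)}=jA_{(j-1)}$. It follows that $A^{[l]}$ and $\mathcal C$ are conserved. The leading part of $\mathcal C$ is $C$.

\emph{Reductions.} Let $F$ be an integral of order $k\le3$. Its leading part is an integral of free motion, hence a polynomial in momenta and angular momenta. Since $\partial_QF$ is again an integral, induction on $k$ shows that $F$ is polynomial in $Q$. We may assume that $F$ is even or odd in the momenta and homogeneous, of degree $l$, in $(Q,P)$.

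Let $GL(2)$ act by mixing positions with momenta. The leading part is a sum of highest-weight vectors whose Young diagrams have first row $k$. The $S_N$-invariant polynomials are generated by $Q$, $P$ and the $s_{ab}$, and the $s_{ab}$ with $a+b=r$ span the representation $(r,0)$. A product of the $s_{ab}$ can contain a first row of length at most three only if each factor has $r\le3$ and the total degree is at most six. The Clebsch--Gordan rule then leaves $1$, $s_{02}$, $M^2$, $s_{03}$ and $C$, of types $(0,0)$, $(2,0)$, $(2,2)$, $(3,0)$ and $(3,2)$. Coupling these with $(Q,P)$, we find that the possible leading parts are spanned by $1$, $P$ and
\[
\begin{array}{c|llll}
 & l=0 & l=1 & l=2 & l=3\\ \hline
k=2 & s_{02},\ M^2 & s_{02}^{[1]} & s_{02}^{[2]},\ P^2 & \\[3pt]
k=3 & s_{03},\ C & s_{03}^{[1]},\ C^{[1]},\ Ps_{02},\ PM^2 & s_{03}^{[2]},\ Ps_{02}^{[1]} & s_{03}^{[3]},\ Ps_{02}^{[2]},\ P^3
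\end{array}
\]
By induction on $k$ it suffices to match the leading part of $F$ by listed integrals.

\emph{Order two.} Suppose $M^2$ occurs. Then some $M^2+\phi(q)$ is conserved, which means
\[
\nabla(\phi-2s_2V)=-2q\,(2V+q\cdot\nabla V).
\]
So $\phi-2s_2V$ is a function of $s_2$, say $-2s_2U(s_2)$, and $V-U$ has degree $-2$. This is (a).

Suppose $s_{02}^{[l]}$ occurs with $l\ge1$. Then $\partial_Q^{l-1}F$ is proportional to $Q(2h+\mathrm{const})-Ps_{11}$. Conservation gives $2V+q\cdot\nabla V=\mathrm{const}$, which is (b).

\emph{Order three.} Let $A$ be the coefficient of $Q^l$ in $F$. It is odd in $p$, satisfies $\cD A=0$, and has cubic part $as_{03}+bC$. For $N=3$ we take $b=0$.

If $a=b=0$, then $A=0$, because $P$ is the only leading part of order one. So $F$ is $P$ times an integral of order two.

If $b\ne0$, the terms of $\cD A$ quadratic in $p$ give an equation of the form (\ref{lin}). By the Proposition and $S_N$-invariance, $V$ is as in (d). Then every entry of the table is matched.

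Finally let $b=0$ and $a=1$. Braden's theorem applied to $A+6Ph/N+P^3/N^2$ gives (c), and $A=J$. This settles $l=0$. If $l\ge1$, then $\partial_Q^{l-1}F$, after rescaling and subtracting a multiple of $Ph$, equals $QJ-P(s_{12}+\gamma M^2+\phi(q))$. Conservation requires $d\phi=\omega+\gamma\omega'$ on $E$, where
\[
\omega=\sum_i\Big(3\sum_{j\ne i}v(q_i-q_j)+2q_i\partial_iV\Big)dq_i,\qquad
\omega'=2s_2\,dV-(q\cdot\nabla V)\,ds_2 .
\]
The coefficients of $\omega$ are even in $q$ and those of $\omega'$ are odd, so $d\omega=0$. Let $e_i$ be the standard basis of $\mathbb C^N$. Evaluating $d\omega$ on $e_1-e_3$ and $e_2-e_3$ gives
\[
\psi(q_1-q_2)+\psi(q_2-q_3)+\psi(q_3-q_1)=0,\qquad \psi(t)=tv''(t)+3v'(t).
\]
Hence $\psi$ is linear and $v=gt^{-2}+c_1t^2+c_0$. Among the potentials (c), only (d) has this form.
\end{proof}

One more observation will be needed. Let $z$ be the unit normal coordinate to a wall $q_i=q_j$, and let $K$ be a leading part of order three. Momenta and angular momenta have degree at most one in $(z,p_z)$, and $K$ is even in $(z,p_z)$. Therefore
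\begin{equation}\label{wall}
K=K_0+\alpha p_z^2+\beta zp_z+\gamma z^2,
\end{equation}
where $K_0,\alpha,\beta,\gamma$ do not depend on $z,p_z$.

\section{The quantum case.}

Every differential operator is the Weyl-ordered form $\hat F$ of a unique function $F$ polynomial in momenta. We keep assumptions (i)--(iv).

\begin{theorem}
If $F$ has order at most three, then $[\hat H,\hat F]=0$ if and only if $\{F,H\}=0$. Thus Theorem 1 also lists all quantum integrals of order at most three.
\end{theorem}

\begin{proof}
Write $V_{ijk}$ for the third derivatives of $V$. The Weyl symbol of $\frac i\hbar[\hat H,\hat F]$ is
\[
\{F,H\}+\frac{\hbar^2}{24}\sum_{i,j,k}V_{ijk}\,\partial_{\pi_i}\partial_{\pi_j}\partial_{\pi_k}F .
\]
The correction vanishes in order two. By (ii) it also vanishes for $P$ times a function of order two. For a pair potential it is a sum of multiples of $\partial_{p_z}^3F$, one for each wall, and these vanish by (\ref{wall}). So all the listed integrals remain integrals after Weyl ordering.

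Conversely, the correction changes only the momentum-independent part of the conservation law. In the proof of Theorem 1 this part entered only through Braden's theorem. There the terms quadratic in momenta give $\partial_i\beta_j+\partial_j\beta_i=0$ for $i\neq j$, and $\partial_i\beta_i=3\partial_iV$. For distinct $i,j,k$ these imply $\partial_j\partial_k\beta_i=0$, and so $V_{ijk}=0$. By (ii) and Newton's identity,
\[
\sum_iV_{iii}=3\sum_{i<j<k}V_{ijk}=0 .
\]
The correction therefore vanishes and Braden's theorem applies. The rest of the proof is unchanged.
\end{proof}

At order four the two problems differ.

\begin{theorem}
Let $N\ge4$, let $U$ be arbitrary, and put
\begin{equation}\label{exotic}
V=\hbar^2\,\frac{N-1}{N}\bigg(\sum_i\frac1{q_i^2}-\frac1N\sum_{i<j}\frac1{(q_i-q_j)^2}\bigg)+U(s_2).
\end{equation}
Then $\hat H$ commutes with a permutation- and translation-invariant operator of order four whose leading part is functionally independent of $P$, $s_{02}$ and $M^2$.

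For the classical system with the same potential ($\hbar\neq0$ a coupling constant, $U$ meromorphic), every translation-invariant integral, of any order, is a polynomial in $P$, $h$ and $I$.
\end{theorem}

The first sum in (\ref{exotic}) couples each particle to the centre of mass. The proof is given in Section 5. It uses the deformed Calogero--Moser system \cite{CFV1,SV} at zero total mass, following the idea of isotropic reduction in \cite{CFV2}.

For $U=0$, (\ref{exotic}) is a generalised locus configuration, so integrals with constant leading coefficients exist by the general theorem of Berest and Chalykh \cite{BC}. The integral of Theorem 3 is of a different kind: it is angular, and so it survives for every $U$. Purely quantum integrals in the plane are discussed in \cite{Hi}.

\section{The position-dependent cubic term.}

We now prove the Proposition. In (\ref{wall}) the equation $DK=0$ gives $D\alpha=-\beta$. Hence $\nabla(z^{-2})\cdot\partial_pK=D(2\alpha z^{-2})$, and every element of $\cS$ solves (\ref{lin}).

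For the converse we first take $a=0$. We show that solutions can only have double poles on the walls, and then that there are no nonconstant polynomial solutions. The case $a\neq0$ follows by scaling.

\subsection{Characteristics}

Let $\av{uvw}=\sum u_iv_iw_i$; products of vectors are componentwise. The left side of (\ref{lin}) is $G=G_{\nabla V}$, where
\begin{equation}\label{G}
\begin{split}
G_\xi=\xi\cdot\partial_pC={}&3s_2\av{\xi pp}-2(q\cdot\xi)\av{qpp}-4(q\cdot p)\av{q\xi p}\\
&+2(\xi\cdot p)\av{qqp}+\av{qq\xi}\,p\cdot p .
\end{split}
\end{equation}
By Saint-Venant's compatibility theorem, (\ref{lin}) is locally equivalent to
\begin{equation}\label{SV}
\big[(u\cdot\partial_q)(v\cdot\partial_p)-(v\cdot\partial_q)(u\cdot\partial_p)\big]^2G=0\qquad(u,v\in E).
\end{equation}
This is a linear third-order system for $V$. A covector $\xi\ne0$ is characteristic exactly when $G_\xi$ vanishes on $\xi^\perp$, that is, when $G_\xi=(\xi\cdot p)(\eta\cdot p)$ for some $\eta\in E$.

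Let $\Sigma$ be the algebraic cone of points carrying a complex characteristic covector. Off $\Sigma$ the system is of finite type: by the Nullstellensatz, the derivatives of $V$ of some order $m$ are combinations of lower ones with holomorphic coefficients. Local solutions then form a finite-dimensional space and continue analytically along every path in $E\setminus\Sigma$.

Define the symmetric operator $c$ on $E$ by
\[
C'=\cL C=s_2s_{12}-2s_{11}s_{21}+s_3s_{02}=p\cdot cp .
\]
Since $\cL C'=0$, we have $cq=0$. If $s_2\ne0$, then $c=s_2\hat q+s_3$ on $q^\perp\subset E$, where $\hat q$ is multiplication by $q$ followed by projection onto $q^\perp$. Applying $\cL$ once and twice to $G_\xi=(\xi\cdot p)(\eta\cdot p)$ gives
\begin{equation}\label{char}
2c\xi=(q\cdot\xi)\eta+(q\cdot\eta)\xi,\qquad (q\cdot\xi)(q\cdot\eta)=0 .
\end{equation}
So a characteristic $\xi$ either is an eigenvector of $c$ orthogonal to $q$, or satisfies
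\begin{equation}\label{rad}
(q\cdot\xi)\,G_\xi=2(\xi\cdot p)(c\xi\cdot p).
\end{equation}

Suppose that $s_2$ and all $q_i$ are nonzero. An eigenvector of $\hat q$ obeys $(q_i-\lambda)\xi_i=\mathrm{const}\cdot q_i$. So it is either supported on coinciding coordinates, or proportional to $u^\lambda=q/(q-\lambda)$, where $\lambda$ is a zero of
\begin{equation}\label{chi}
\chi(t)=\sum_i\frac{q_i}{q_i-t}=\frac{\sum_{k=2}^N(-1)^kk\,\sigma_kt^{N-k}}{\prod_i(t-q_i)} .
\end{equation}
Here $\sigma_k$ are the elementary symmetric polynomials of $q$. The numerator is proportional to the characteristic polynomial of $\hat q$, so $\operatorname{tr}\hat q=-s_3/s_2$. Also $\lambda\ne0$, and
\begin{equation}\label{norms}
\av{qqu^\lambda}=s_2,\quad u^\lambda\cdot u^\lambda=\lambda\chi'(\lambda),\quad
\av{u^\lambda u^\lambda u^\lambda}=2\lambda\chi'(\lambda)+\tfrac12\lambda^2\chi''(\lambda).
\end{equation}
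If $p$ is an eigenvector with eigenvalue $\mu\ne\lambda$, then $u^\lambda p-\frac{\mu}{\mu-\lambda}p$ is a multiple of $u^\lambda$. Hence the bilinear form of $G_{u^\lambda}$ satisfies
\begin{equation}\label{key}
G_{u^\lambda}(p,p')=s_2\,\frac{4\mu-\lambda}{\mu-\lambda}\;p\cdot p'\qquad\text{for }p'\perp q,\,u^\lambda .
\end{equation}

\subsection{Points near $q^0=(N-1,-1,\dots,-1)$}

At $q^0$ we have $s_2=N(N-1)$ and $q^\perp=\{p_1=0\}$. On this subspace $\hat q=-1$ and $c=(N-3)s_2$. We claim that (\ref{rad}) has no solution $\xi\neq0$ at $q^0$.

Write $\xi=\xi_0q^0+\zeta$ with $\zeta\perp q^0$, and put $d_i=\zeta_i+(N-3)\xi_0/3$ for $i\ge2$. For $p\perp q^0$, (\ref{rad}) reads
\[
(d\cdot p)^2=\kappa\av{dpp},\qquad \kappa=\frac{3s_2\xi_0}{2(N-3)} .
\]
If $\xi_0=0$, then $\xi=0$. Otherwise polarization gives $(d_i-d_j)(d_i-d_k)=\kappa d_i$ for distinct $i,j,k\ge2$.

Three distinct values are impossible, since then $\sum_{\rm cyc}d_i/((d_i-d_j)(d_i-d_k))=0$. If two of the three values are equal, both vanish. So at most one $d_i$ is nonzero, and it equals $\kappa$. But $\sum d_i=(N-1)(N-3)\xi_0/3\neq0$. This forces $2(N-3)^2=9N$, which has no integer solution.

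By compactness, (\ref{rad}) has no nonzero solution near $q^0$ either. Take a real point near $q^0$ whose coordinates are distinct, except possibly for $q_2=q_3$. The zeros of $\chi$ interlace the distinct values among $q_2,\dots,q_N$, so the eigenvalues of $\hat q$ are simple and close to $-1$. By (\ref{key}), no $u^\lambda$ is characteristic. Thus $\Sigma\ne E$. At such a point of the wall $q_2=q_3$, the only possible characteristic direction is $e_2-e_3$.

\subsection{Behaviour at a wall}

Fix such a point $q^*$ of the wall. Let $z$ be the normal coordinate and $y$ the coordinates along the wall. Consider the ideal generated by the symbols of (\ref{SV}) near $q=q^*$, $\xi=e_2-e_3$.

At this point $q\cdot\eta\ne0$, because the corresponding eigenvalue of $c$ is nonzero. By (\ref{char}) the ideal contains $q\cdot\xi$ and $c\xi\wedge\xi$. The eigenvalue is simple, so modulo the ideal $\xi$ is proportional to $zu^\lambda$, where $\lambda$ is the eigenvalue between $q_2$ and $q_3$. This $\lambda$ is holomorphic and even in $z$. Hence $zu^\lambda$ is holomorphic, and at $z=0$ it is a nonzero multiple of $e_2-e_3$. By (\ref{key}), $G_{zu^\lambda}(u^\mu,u^\mu)$ is $z$ times a unit. So the ideal contains $z$ and the components $\xi_y$.

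There is no other characteristic direction over $q^*$. The Nullstellensatz and Nakayama's lemma therefore give an $m\geq2$ with the following property. The quantity $z\partial_z^mV$, and every derivative of order $m$ other than $\partial_z^mV$, is a holomorphic combination of lower derivatives.

The vector $Y$ of all derivatives of order less than $m$ thus satisfies $z\partial_zY=R(z,y)Y$, where $R(0,y)$ has a single nonzero row. The known solution $z^{-2}$ shows that the nonzero eigenvalue of $R(0,y)$ is $-(m+1)$. By Frobenius' method, the solutions holomorphic at $z=0$ have codimension one and depend holomorphically on $y$. Thus $Y$ is $g(y)$ times the vector belonging to $z^{-2}$, plus a holomorphic vector. The components $\partial_yV$ show that $g$ is constant. So near $q^*$ every solution has the form
\begin{equation}\label{pole}
V=gz^{-2}+\text{holomorphic}.
\end{equation}

\subsection{There are no other singularities}

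Let $Z$ be a hypersurface component of $\Sigma$ other than a wall. We show that its conormal $\xi$ at a generic point is not characteristic. Since $Z$ is a cone, $q\cdot\xi=0$.

If $Z=\{s_2=0\}$, then $\xi=q$, and (\ref{G}) gives $G_\xi=s_3\,p\cdot p\not\equiv0$ on $\xi^\perp$. If $Z=\{q_1=0\}$, then $\xi=e_1-\frac1N\sum e_i$, and $G_\xi=-4M^2/N\not\equiv0$ on $\xi^\perp$.

In all other cases a characteristic conormal must be $\xi=u^\lambda$. If $\lambda$ is a multiple zero of $\chi$, then $\xi\in\xi^\perp$ and $G_\xi(\xi)=3s_2\av{\xi\xi\xi}$. By (\ref{norms}), $\lambda$ must then be at least a triple zero. If $\lambda$ is simple, the form $p\cdot p'$ is nondegenerate on $\{q,\xi\}^\perp$. By (\ref{key}), all other zeros must then equal $\lambda/4$.

The coefficients of the numerator in (\ref{chi}) are independent functions on $E$. So for $N\ge5$ either condition has codimension at least two.

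For $N=4$ there are two zeros, and the surface $\lambda=4\mu$ remains. If its conormal were $u^\lambda$, the vector $u^\mu$ would be tangent to it. The derivative of the eigenvalue $\lambda$ along $u^\mu$ is
\[
\frac{\av{u^\mu u^\lambda u^\lambda}}{u^\lambda\cdot u^\lambda}=\frac{\lambda}{\lambda-\mu}=\frac43 .
\]
Tangency would make the derivative of $\lambda+\mu$ equal to $5/3$. But $\lambda+\mu=-s_3/s_2$ has derivative $-3$ by (\ref{norms}). So this surface is not characteristic either.

Every branch of a solution extends holomorphically across a noncharacteristic point of $Z$. This is Zerner's argument \cite[\S9.4]{Ho}: solve the Cauchy problem on a nearby parallel hypersurface, and note that the domain of existence does not depend on the size of the data.

Together with (\ref{pole}), this shows that the monodromy around every component of $\Sigma$ is trivial. So solutions are single-valued, and by Hartogs' theorem each is an element of $\cS$ plus an entire function. The entire solutions form a finite-dimensional space invariant under dilatations, so they are polynomials.

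\subsection{Polynomial solutions are constant}

The system is real and homogeneous. Suppose that $V\ne0$ is a real homogeneous polynomial solution of degree $\nu\ge1$. Then $G=DB$ with $B$ of degree $\nu+2$ in $q$. From $[\cL,D]=q\cdot\partial_q-p\cdot\partial_p$ we get
\[
\cL G=D\cL B+(\nu+1)B,\qquad 0=\cL^2G=(2\nu+4)\cL B .
\]
Hence $D\cL G=(\nu+1)G$. With $f=\nabla V$ and $DC'=C$, this reads
\[
(Df)\cdot\partial_pC'=f\cdot\partial_qC'+\nu G_f .
\]
Now separate the radial variable. Let $w$ and $\Theta$ be the gradient and Hessian of $V$ on the real unit sphere. Then $f=\nu Vq+w$, and the Euclidean Hessian on tangent vectors is $\Theta+\nu V$. For tangent $p$ we obtain
\begin{equation}\label{sph}
\begin{split}
2\,\Theta p\cdot cp={}&\nu(\nu+1)V\,p\cdot cp+(3\nu+1)\av{wpp}\\
&+(\nu+3)\av{qqw}\,p\cdot p+2(\nu-1)(w\cdot p)\av{qqp}.
\end{split}
\end{equation}

Take a maximum point of $|V|$ on the sphere and normalize $V=1$ there. Then $w=0$ and $\Theta\le0$. By (\ref{sph}), $c$ anticommutes with the negative definite operator $\Theta-\nu(\nu+1)/2$, so $c=0$.

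Thus $\hat q=-s_3$. Comparing traces gives $(N-3)s_3=0$, so $\hat q=0$. By (\ref{chi}), $\sigma_k=0$ for $k\ge3$. Up to a permutation, $q=(e_1-e_2)/\sqrt2$.

Differentiate (\ref{sph}) at this point along a tangent vector $r$. The result is (\ref{sph}) with $V=1$, with $w$ replaced by $\Theta r$, and with $c$ replaced by the operator $c_r$ given by
\[
p\cdot c_rp=\av{rpp}-2(r\cdot p)\av{qqp}+3\av{qqr}\,p\cdot p .
\]
This equation is affine in $\Theta$ and invariant under permutations of $3,\dots,N$. We may therefore average $\Theta$ over these permutations, keeping $\Theta\le0$.

The averaged $\Theta$ has the unit eigenvector $e=(\alpha,\alpha,-\beta,\dots,-\beta)$, where $2\alpha=(N-2)\beta>0$. Call its eigenvalue $\theta_0$. On tangent vectors $u$ supported on $3,\dots,N$ it is a scalar $\theta_1$. For unit $u$,
\[
\av{qqe}=\alpha,\qquad \av{eee}=\alpha-\beta,\qquad \av{euu}=-\beta .
\]
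The choice $r=p=e$ gives, after cancelling $2\alpha-\beta\neq0$,
\[
\theta_0=-\frac{\nu(\nu+1)}{3\nu-1}<0 .
\]
The choice $r=e$, $p=u$ then gives
\[
2(3\alpha-\beta)\,\theta_1=\theta_0\,[(6-8\nu)\alpha-2\beta]>0 .
\]
This contradicts $\Theta\le0$. The Proposition is proved for $a=0$.

\subsection{The case $a\ne0$}

Fix a point $q^1\notin\Sigma$ off the walls. For small $a$ the system is of finite type near $q^1$. The vector $Y$ of low derivatives satisfies a first-order linear system whose coefficients are holomorphic in $(q,a)$ near $(q^1,0)$.

Suppose that for some $a\neq0$ there is a local solution $V\notin\cS$. The substitution $q\to q/\varepsilon$ changes $a$ into $\varepsilon^2a$. So the system with parameter $a$ is of finite type off a proper algebraic set, and $V$ continues to $q^1/\varepsilon$ for small $\varepsilon$. We obtain solutions $V_\varepsilon\notin\cS$ near $q^1$ with parameter $\varepsilon^2a$.

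Subtract elements of $\cS$ and rescale, so that $Y(q^1)$ is a unit vector orthogonal to those of all elements of $\cS$. As $\varepsilon\to0$, a subsequence converges to a solution with $a=0$ which is not in $\cS$. This is impossible, and the Proposition is proved. \qed

\section{$sl(2,\mathbb R)$ symmetry and the quartic integral}

We now prove Theorem 3.

\subsection{An auxiliary system of zero total mass}

Add a particle $x_0$, and take the masses $\mu_0=-N$, $\mu_1=\dots=\mu_N=1$. With $\hat\pi_i=-i\hbar\partial_i$ and indices running from $0$ to $N$, define the matrices
\[
L_{ii}=\frac{\hat\pi_i}{\mu_i},\qquad L_{ij}=\frac{i\hbar\,\mu_j}{N(x_i-x_j)}\quad(i\ne j),\qquad X=\operatorname{diag}(x_i).
\]
Define operators $\hat s_{ab}$ by
\[
\sum_{i,j}\mu_i\big[(L+\tau X)^r\big]_{ij}=\sum_{a=0}^r\binom ra\tau^a\,\hat s_{a,r-a}.
\]
We use the following result of Sergeev and Veselov \cite[\S4]{SV}, with their parameters $n=N$, $m=1$, $k=-1/N$: \emph{every $\hat s_{0r}$ commutes with}
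\[
\hat s_{02}=\sum_{i=0}^N\frac{\hat\pi_i^2}{\mu_i}+2\hbar^2\,\frac{N-1}{N}\bigg(\sum_{i=1}^N\frac1{(x_i-x_0)^2}-\frac1N\sum_{1\le i<j\le N}\frac1{(x_i-x_j)^2}\bigg).
\]

Directly from the definition, $\hat s_{20}=\sum\mu_ix_i^2$ and $\hat s_{11}=\frac12\sum(x_i\hat\pi_i+\hat\pi_ix_i)$. Together with $\hat s_{02}$ they span $sl(2,\mathbb R)$. Since $[\hat s_{20},L]=2i\hbar X$, the $\hat s_{ab}$ with $a+b=r$ form the multiplet generated by the highest-weight vector $\hat s_{0r}$:
\begin{equation}\label{sl2}
\begin{gathered}
{}[\hat s_{20},\hat s_{ab}]=2i\hbar b\,\hat s_{a+1,b-1},\qquad
[\hat s_{11},\hat s_{ab}]=i\hbar(b-a)\hat s_{ab},\\
[\hat s_{02},\hat s_{ab}]=-2i\hbar a\,\hat s_{a-1,b+1}.
\end{gathered}
\end{equation}
Put $\mathsf P=\hat s_{01}=\sum\hat\pi_i$ and $\mathsf Q=\hat s_{10}=\sum\mu_ix_i$. They commute, because the total mass is zero. The derivation $\delta=\frac i\hbar[\mathsf P,\cdot\,]$ acts by $\delta\hat s_{ab}=a\hat s_{a-1,b}$.

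Work with differential operators whose coefficients are rational and regular at generic points of $\mathsf Q=0$. Let $\cI$ be the left ideal generated by $\mathsf P$ and $\mathsf Q$, and write $\equiv$ for equality modulo $\cI$. In the coordinates $(q,\mathsf Q,x_0)$ we have $\mathsf P=-i\hbar\partial_{x_0}$. So every operator is congruent to a unique operator built from $q$, $\partial_q$, $x_0$ and $\partial_{\mathsf Q}$.

If $[\mathsf P,F]\equiv[\mathsf Q,F]\equiv0$, this normal form contains neither $x_0$ nor $\partial_{\mathsf Q}$. It is then an operator $\bar F$ on $E$, and the map $F\mapsto\bar F$ preserves products. It sends $\hat s_{20}$ to $s_2$. It sends $\frac12\hat s_{02}$ to the operator $\hat h$ for the potential (\ref{exotic}) with $U=0$.

\subsection{The integral}

Write $S_j=\hat s_{j,2-j}$, $A_j=\hat s_{j,3-j}$, $B_j=\hat s_{j,4-j}$, and $[F,F']_+=FF'+F'F$. Set
\begin{gather*}
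T_0=[A_0,A_2]_+-2A_1^2,\qquad T_2=[A_1,A_3]_+-2A_2^2,\\
T_1=[A_0,A_3]_+-[A_1,A_2]_+,
\end{gather*}
and
\begin{align*}
K_1&=B_0S_2^2-2B_1[S_1,S_2]_++B_2\big([S_0,S_2]_++4S_1^2\big)-2B_3[S_0,S_1]_++B_4S_0^2,\\
K_2&=T_0S_2-T_1S_1+T_2S_0 .
\end{align*}
Here $K_1$ is the invariant pairing of the quartic multiplet with the square of the quadratic one. Likewise $K_2$ pairs the Hessian of the cubic multiplet with the quadratic one. So both are $sl(2,\mathbb R)$ singlets, and both have order four.

The ideal $\cI$ contains $\delta S_j$ and is stable under right multiplication by the $S_j$. Hence
\begin{equation}\label{dK1}
\delta K_1\equiv-2A_0[S_1,S_2]_++2A_1\big([S_0,S_2]_++4S_1^2\big)-6A_2[S_0,S_1]_++4A_3S_0^2 .
\end{equation}
Using $\delta A_j=jS_{j-1}$, and moving the $A_j$ to the left by (\ref{sl2}), we find
\begin{align*}
\delta T_0&=4A_0S_1-4A_1S_0+10i\hbar A_0,\\
\delta T_1&=6A_0S_2-4A_1S_1-2A_2S_0+20i\hbar A_1,\\
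\delta T_2&=6A_1S_2-8A_2S_1+2A_3S_0+10i\hbar A_2 .
\end{align*}
Therefore
\begin{align*}
\delta K_2\equiv{}&A_0(4S_1S_2-6S_2S_1+10i\hbar S_2)+A_1(6S_2S_0-4S_0S_2+4S_1^2-20i\hbar S_1)\\
&+A_2(2S_0S_1-8S_1S_0+10i\hbar S_0)+2A_3S_0^2 .
\end{align*}
Now $[S_1,S_2]=-2i\hbar S_2$, $[S_2,S_0]=4i\hbar S_1$ and $[S_0,S_1]=-2i\hbar S_0$. On symmetrizing the products, all terms with $\hbar$ cancel, and what remains is one half of (\ref{dK1}).

Thus $K=K_1-2K_2$ satisfies $[\mathsf P,K]\equiv0$. Since $K$ commutes with $S_2$ and $[S_2,\mathsf P]=2i\hbar\mathsf Q$, also $[\mathsf Q,K]\equiv0$. The reduced operator $\bar K$ is $S_N$-invariant. It commutes with $s_2$ and with $\hat h$ at $U=0$, and hence with $\hat H$ for every $U$.

The leading part of $\bar K$ is obtained by replacing $\hat s_{ab}$ with $s_{ab}$. For orthonormal $q,p$ it equals
\[
\sum_i(q_i^2+p_i^2)^2+4\big(s_{12}^2+s_{21}^2-s_{03}s_{21}-s_{12}s_{30}\big).
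\]
Take $q=(e_1-e_2)/\sqrt2$. The value is $1$ for $p=(e_3-e_4)/\sqrt2$ and $8/3$ for $p=(e_1+e_2-2e_3)/\sqrt6$. So the leading part is not rotation invariant, and it is independent of $P$, $s_{02}$ and $M^2$.

\subsection{Absence of a classical counterpart}

The argument is a classical analogue of the reflection argument in \cite{Ta,BC}. Expanding in $P$, it is enough to consider a function $F(q,p)$ of order $k$ with $\cD F=0$. Let $F_k$ be its leading part.

Near a generic point of the hyperplane $q_1=0$, with normal coordinate $z$, we have $V=gz^{-2}+\text{holomorphic}$ with $g\ne0$. Expand $F$ in powers of $z$. Give $z$ degree $-1$, all momenta degree $1$, and the other coordinates degree $0$.

The part of $F$ of top degree is annihilated by $p_z\partial_z+2gz^{-3}\partial_{p_z}$. So it depends on $z,p_z$ only as a polynomial in $p_z^2+2gz^{-2}$. Its degree then equals its order in the momenta, which is at most $k$. It follows that $F_k|_{z=0}$ is even in $p_z$. Since $F_k$ is constant along straight lines, it is invariant under reflection in $q_1=0$. The same holds for every hyperplane $q_i=0$.

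Two of these hyperplanes meet at an angle $\vartheta$ with $\cos\vartheta=1/(N-1)$. For $N\ge4$ the number $2\cos2\vartheta$ is rational but not an integer, so the product of the two reflections has infinite order. Hence $F_k$ is invariant under all rotations in the plane of the two normals.

These rotations generate $SO(E)$. As $\dim E\ge3$, $F_k$ is a polynomial in $s_{20}$, $s_{11}$, $s_{02}$. The equation $DF_k=0$ then makes it a polynomial in $s_{02}$ and $M^2$. Subtracting the same polynomial in $2h$ and $I$ lowers the order, and induction completes the proof of Theorem 3. \qed

\begin{thebibliography}{99}
\bibitem{Br} H. W. Braden, \emph{Rigidity, functional equations and the Calogero--Moser model}, arXiv:nlin/0005046.
\bibitem{B1} Y. Brihaye, C. Gonera, P. Kosi\'nski, P. Ma\'slanka, S. Giller, \emph{Quadratic integrals of motion for the systems of identical particles}, arXiv:nlin/0407065.
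\bibitem{B2} Y. Brihaye, C. Gonera, P. Kosi\'nski, P. Ma\'slanka, S. Giller, Theor. Math. Phys. \textbf{144} (2005) 1128; arXiv:nlin/0407064.
\bibitem{Wo} S. Wojciechowski, Phys. Lett. \textbf{A95} (1983) 279.
\bibitem{GK} C. Gonera, P. Kosi\'nski, Acta Phys. Pol. \textbf{B30} (1999) 907.
\bibitem{HKL} T. Hakobyan, D. Karakhanyan, O. Lechtenfeld, \emph{The structure of invariants in conformal mechanics}, arXiv:1402.2288.
\bibitem{CFV1} O. A. Chalykh, M. V. Feigin, A. P. Veselov, J. Math. Phys. \textbf{39} (1998) 695.
\bibitem{SV} A. N. Sergeev, A. P. Veselov, \emph{Dunkl operators at infinity and Calogero--Moser systems}, arXiv:1311.0853.
\bibitem{CFV2} O. A. Chalykh, M. V. Feigin, A. P. Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, arXiv:math-ph/9903019.
\bibitem{BC} Yu. Berest, O. Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.
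\bibitem{Hi} J. Hietarinta, \emph{Pure quantum integrability}, arXiv:solv-int/9708010.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Ta} K. Taniguchi, \emph{On the symmetry of commuting differential operators with singularities along hyperplanes}, arXiv:math-ph/0309011.
\end{thebibliography}

\end{document}
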